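\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Pan}{\mathbb{P}^{1,\mathrm{an}}}
\newcommand{\Aan}{\mathbb{A}^{1,\mathrm{an}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ret}{ret}

\begin{document}
\title[The non-archimedean $\lambda$-lemma via the Poisson formula]{The non-archimedean $\lambda$-lemma and $J$-stability via the Poisson formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

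\begin{abstract}
We give a short proof of T. Silverman's theorem characterizing the families of non-archimedean rational maps, over a connected open subset of the Berkovich affine line, whose Julia sets move analytically. The main step, the non-archimedean $\lambda$-Lemma, follows from one identity: the Poisson formula for the distance between two disjoint sections remains true for limits of sections. The argument is the same in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of Main Result}
The $\lambda$-Lemma of Ma\~{n}\'{e}, Sad, and Sullivan \cite{MSS83}, found independently by Lyubich \cite{Lyu83}, extends a holomorphic motion of a subset of the Riemann sphere to its closure. Applied to repelling cycles, it shows that the Julia sets in a holomorphic family move holomorphically as long as no cycle bifurcates. T. Silverman \cite{Sil17} carried this theory over to non-archimedean fields, using Berkovich spaces for the parameter as well as for the dynamical variable. The purpose of this article is to give a simpler proof of his main result.

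\begin{restatable}{thm}{mainthm} \label{thm:main}
Let $\{f_\lambda\}_{\lambda \in U}$ be an analytic family of rational maps over a complete algebraically closed non-archimedean field $K$, with $U \subseteq \Aan_K$ open and connected. Suppose that, at one parameter $x_0 \in U$, the Julia set $J_{x_0}$ is the closure of the set of type I repelling periodic points. Then the two conditions below are equivalent.
\begin{enumerate}[$(1)$]
\item The sets $J_\lambda$ move analytically on $U$.
\item No map $f_x$ with $x \in U$ has an unstably indifferent periodic point, and each type I repelling periodic point of each $f_x$ has multiplicity $1$.
\end{enumerate}
\end{restatable}

The terminology is that of \cite{Sil17} and is recalled in \S\ref{sec:deflem}. As usual, rational maps have degree at least $2$. Nothing is assumed about the characteristic of $K$ or of its residue field.

Most of the difficulty of Theorem \ref{thm:main} lies in the next result, which is a slightly more precise form of \cite[Theorem 1.2]{Sil17}. Here $\Pan_\lambda$ is the fiber of $\Pan \times U$ over $\lambda$.

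\begin{restatable}[The Non-archimedean $\lambda$-Lemma]{thm}{lamlemma} \label{thm:lambda}
Fix a point $x_0$ of a connected open set $U \subseteq \Aan$ and a set $E$ of type I points of $\Pan_{x_0}$. Suppose we are given injections $\phi_\lambda \colon E \to \Pan_\lambda$ for $\lambda \in U$, such that $\phi_{x_0}$ is the inclusion and $\lambda \mapsto \phi_\lambda(\xi)$ is an analytic map $U \to \Pan \times U$ whenever $\xi \in E$. Then:
\begin{enumerate}[$(a)$]
\item Each $\phi_\lambda$ extends in exactly one way to a continuous map on $\overline{E}$, and the extension is a homeomorphism onto $\overline{\phi_\lambda(E)}$.
\item For $\xi \in \overline{E}$, the point $\phi_\lambda(\xi)$ has type I if and only if $\xi$ does. In that case $\lambda \mapsto \phi_\lambda(\xi)$ is analytic.
\end{enumerate}
\end{restatable}

The proof in \cite[\S 5.1]{Sil17} bounds degrees of reductions by means of the $S$-unit equation over function fields. It then establishes uniform continuity at type I points through estimates on Weierstrass degrees, and treats the remaining points by sorting convergent nets into four cases. We replace all of this by two observations.

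First, a function without zeros is controlled on a simple domain by its absolute values at \emph{finitely many} boundary points, through the Poisson formula. An infinite motion always contains a section that avoids two given limits of sections at those points. If we move that section to $\infty$, then all sections near the two limits become uniformly bounded on the domain.

Second, the distance $|a-a'|$ has a separately continuous extension to the Berkovich affine line, the Hsia kernel. The Poisson formula for differences of sections therefore holds for their limits too. Since its weights are positive, two limits that meet in one fiber must meet in every fiber.

The plan of compactifying the set of sections and showing that distinct limits never meet is the classical one, carried out over $\mathbb{C}$ with the theorems of Montel and Hurwitz; see \cite[\S 4.1]{McM94}. Pointwise limits of non-archimedean analytic maps were studied by Favre, Kiwi, and Trucco \cite{FKT12}. Their theorem on maps omitting three values assumes a bound on inseparable degrees, and we do not use it. The Poisson formula and the Hsia kernel are standard tools \cite{BR10}. In passing from Theorem \ref{thm:lambda} to Theorem \ref{thm:main}, we follow Silverman's outline, including his period curves and his covering space argument, but we use no result of \cite{Sil17}. We also spell out two points that are treated briefly there: why the base point of a motion can be changed, and why the extended motion fills the whole Julia set.

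Other forms of non-archimedean stability have been studied since. Benedetto and Lee \cite{BL21} construct conjugacies for small classical perturbations of a map satisfying a bounded contraction condition. Roy \cite{Roy26} characterizes Hausdorff continuity of Julia sets over analytic spaces without boundary. His main tool is a maximum principle, as in our Lemma \ref{lem:closed}. Neither of these results concerns analytic motions.

\subsection{Contents of this Paper}
The standard facts that we need are stated in \S\ref{sec:berkgeo} for analytic geometry and in \S\ref{sec:dyn} for dynamics. In \S\ref{sec:deflem}, we define the terms in Theorem \ref{thm:main} and translate its second condition into properties of the period curves. We prove Theorem \ref{thm:lambda} in \S\ref{ssec:lambda} and Theorem \ref{thm:main} in \S\ref{ssec:main}.

\section{Berkovich Analytic Geometry Background} \label{sec:berkgeo}
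\subsection{General Theory}
The field $K$ is algebraically closed and complete for a nontrivial non-archimedean absolute value, and $U$ is a connected open subset of $\Aan = \Aan_K$. For $x \in U$, let $\kappa(x)$ be the residue field of $\cO_{U,x}$ and let $\cH(x)$ be its completion. The fiber $\Pan_x$ of $\pi_2 \colon \Pan \times U \to U$ is the Berkovich projective line over $\cH(x)$. We write $D(a,r)$ and $\overline{D}(a,r)$ for open and closed Berkovich discs, and $\zeta_{a,r}$ for the boundary point of $\overline{D}(a,r)$.

A \emph{section} will mean an analytic section $s$ of $\pi_2$. Locally it is the graph of an analytic function in one of the coordinates $z$ or $1/z$, so $s(x) \in \mathbb{P}^1(\cH(x))$. Because $U$ is reduced, a section is determined by its values. Two sections are \emph{disjoint} if their values differ at every point of $U$. Given three pairwise disjoint sections, the cross-ratio defines an automorphism of $\Pan \times U$ over $U$ that carries them to $0$, $1$, $\infty$ and is a M\"obius transformation on each fiber.

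We use the following general facts.
\begin{enumerate}[(G1)]
\item A uniform limit of analytic functions on an open subset of $\Aan$ is analytic, and $U$ is locally path-connected and simply connected \cite[\S 1.5 and Chapter 4]{Ber90}.
\item The local rings $\cO_{U,x}$ are Henselian \cite[Theorem 2.1.5]{Ber93}.
\item (Maximum principle.) Let $Y$ be an open subset of a closed analytic subspace of $\Pan \times U$. If $g \in \cO(Y)$ satisfies $|g| \leq 1$ everywhere, then the map $g \colon Y \to \Aan$ omits the Gauss point $\zeta_{0,1}$. Indeed, $Y$ has no boundary, so its image lies in the interior of the affinoid $\overline{D}(0,1)$ \cite[\S 2.5]{Ber90}.
\end{enumerate}

\subsection{The Berkovich Projective Line} \label{ssec:bpl}
The next proposition is the usual Poisson formula \cite[Chapter 7]{BR10} for the harmonic function $\log|u|$. We include the proof, which is linear algebra on a finite tree.

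\begin{prop} \label{prop:poisson}
Given $x,y \in U$, there are an open set $\Omega \subseteq U$ containing $x$ and $y$, a finite set $B \subseteq U$, and functions $w_b \colon \Omega \to \mathbb{R}_{>0}$ for $b \in B$ with $\sum_b w_b = 1$, such that
\begin{equation} \label{eq:poisson}
|u(t)| = \prod_{b \in B} |u(b)|^{w_b(t)}
\end{equation}
for every $t \in \Omega$ and every $u \in \cO(U)$ without zeros.
\end{prop}

\begin{proof}
By compactness, the path from $x$ to $y$ lies in a set
\[
\Omega = D(a_0,r_0) \setminus \coprod_{i=1}^n \overline{D}(a_i,r_i), \qquad n \geq 1, \quad \overline{D}(a_i,r_i) \subseteq D(a_0,r_0),
\]
for which the affinoid $V = \overline{D}(a_0,r_0) \setminus \coprod_{i=1}^n D(a_i,r_i)$ is contained in $U$. Put $B = \{\zeta_{a_i,r_i} \mid 0 \leq i \leq n\}$. This is the set of endpoints of the finite tree $\Gamma$ that it spans, and the retraction onto $\Gamma$ gives a map $\ret \colon \Omega \to \Gamma \setminus B$.

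Parametrize the edges of $\Gamma$ by the logarithm of the radius. Call a function on $\Gamma$ harmonic if it is affine on each closed edge and its outgoing slopes sum to zero at each vertex outside $B$. Such a function is constant if it attains its minimum or maximum on the connected set $\Gamma \setminus B$. It is therefore determined by its values on $B$. These values can be prescribed freely, since there is one linear condition for each remaining vertex. Let $h_b$ be the harmonic function equal to $1$ at $b$ and to $0$ on $B \setminus \{b\}$. Then $h_b > 0$ on $\Gamma \setminus B$, and every harmonic $h$ equals $\sum_b h(b) h_b$. Set $w_b = h_b \circ \ret$.

By uniform approximation, $|u|$ agrees on $V$ with the absolute value of a rational function having no zero or pole in $V$. So it suffices to check \eqref{eq:poisson} for $T-c$, where $T$ is the coordinate and $c \in K \setminus V$. On $\Omega$, the function $\log|T-c|$ factors through $\ret$. On $\Gamma$, it is either constant, or has slope $1$ along a path joining two points of $B$ and slope $0$ elsewhere. In both cases it is harmonic.
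\end{proof}

Now let $C$ be any complete algebraically closed extension of $K$. For $\xi, \eta \in \Aan_C$, let $\xi \vee \eta$ be the point where the paths from $\xi$ and $\eta$ to $\infty$ first meet. The \emph{Hsia kernel} is $\delta(\xi,\eta) := \diam(\xi \vee \eta)$. It has the following properties \cite[\S 4.1]{BR10}.
\begin{enumerate}[(H1)]
\item It is symmetric and continuous in each variable separately, and $\delta(a,a') = |a-a'|$ for $a,a' \in C$.
\item $\delta(\xi,\xi) = 0$ if and only if $\xi$ has type I.
\item $\delta(\xi,\eta) \geq \max\{\delta(\xi,\xi), \delta(\eta,\eta)\}$, and these three numbers are all equal if and only if $\xi = \eta$.
\end{enumerate}
For (H1), note that $\delta(\xi,\zeta_{a,r}) = \max\{|z-a|_\xi, r\}$ for $r \geq 0$, and that $\delta(\cdot,\eta)$ is a uniform limit of such functions when $\eta$ has type IV. Properties (H2) and (H3) hold because the diameter vanishes exactly at type I points and increases strictly toward $\infty$.

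Finally, for $x \in U$, let $C_x$ be the completion of an algebraic closure of $\cH(x)$. The projection $\pr \colon \Pan_{C_x} \to \Pan_x$ is the quotient by the Galois group \cite[Corollary 1.3.6]{Ber90}, and the type I points of $\Pan_x$ are the images of the points of $\mathbb{P}^1(C_x)$. Let
\[
L_x := \text{the closure of } \mathbb{P}^1(\cH(x)) \text{ in } \Pan_x.
\]
By continuity, the Galois group fixes every point in the closure of $\mathbb{P}^1(\cH(x))$ in $\Pan_{C_x}$. That compact set is therefore the full preimage of $L_x$, and $\pr$ maps it homeomorphically onto $L_x$. We identify the two sets. Thus $\delta$ is defined on $L_x \setminus \{\infty\}$ and satisfies (H1)--(H3) there. Since $\cH(x)$ is complete, the type I points of $L_x$ are exactly the points of $\mathbb{P}^1(\cH(x))$.

\section{Dynamics on the Berkovich Projective Line} \label{sec:dyn}
Let $f$ be a rational map of degree $d \geq 2$ over $\cH(x)$. Its Julia set $J(f) \subseteq \Pan_x$ is the image under $\pr$ of its Julia set over $C_x$, which is Galois invariant. A \emph{type I periodic point} of $f$ is the image of a periodic point in $\mathbb{P}^1(C_x)$, and its period and multiplier are computed over $C_x$. It is \emph{repelling} if its multiplier has absolute value greater than $1$.

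The following facts are standard over $C_x$ (see \cite[Chapter 10]{BR10} or \cite[Chapters 5 and 8]{Ben19}), and they descend to $\Pan_x$.
\begin{enumerate}[(J1)]
\item $J(f)$ is nonempty, compact, and totally invariant.
\item The backward orbit of any point of $J(f)$ is dense in $J(f)$ \cite[Corollary 10.58]{BR10}.
\item A type I periodic point belongs to $J(f)$ if and only if it is repelling.
\end{enumerate}

\begin{lem} \label{lem:unramified}
If the type I repelling periodic points are dense in $J(f)$, then some repelling periodic point $a \in \mathbb{P}^1(C_x)$ has $d^n$ distinct preimages under $f^n$ in $\mathbb{P}^1(C_x)$ for every $n$.
\end{lem}

\begin{proof}
There is a repelling periodic point $p \in \mathbb{P}^1(C_x)$, by (J1). It is not critical, so $f$ has only finitely many critical points and $f(p)$ has a preimage $q \neq p$. The point $q$ is not periodic, but $\pr(q) \in J(f)$. The dense set of type I repelling periodic points is thus not closed, so it is infinite. Each critical orbit contains at most one cycle, and we may take $a$ outside all of these orbits.
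\end{proof}

\section{Definitions and Preliminary Lemmas} \label{sec:deflem}
The definitions in this section are those of \cite[\S 4]{Sil17}. An \emph{analytic family of rational maps} of degree $d$ is an analytic map $\Pan \times U \to \Pan$ that induces a rational map $f_x$ of degree $d$ over $\cH(x)$ on each fiber. Locally on $U$, it is given by two forms of degree $d$ with analytic coefficients and nowhere vanishing resultant. We write $J_x := J(f_x)$, and we write $f$ for the induced self-map of $\Pan \times U$ over $U$.

Write $f^n = F_n/G_n$ in an affine coordinate $z$. The \emph{period curve} $\cC_n$ is the closed analytic subspace of $\Pan \times U$ defined in each such chart by
\[
\Phi_n := F_n - z G_n = 0.
\]
It is proper over $U$. Its fiber over $x$ consists of the type I periodic points of $f_x$ with period dividing $n$, of which there are at most $d^n+1$. The \emph{multiplier} $\mu_n := \partial_z f^n$ is an analytic function on $\cC_n$, independent of the coordinate. We put
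\[
\cR_n := \{ \xi \in \cC_n \mid |\mu_n(\xi)| > 1 \},
\]
which is open in $\cC_n$. If $k$ divides $n$, then $\mu_n = \mu_k^{n/k}$ on $\cC_k$, so $\cR_k \subseteq \cR_n$.

\begin{defn}
Let $\xi$ be a type I periodic point of $f_x$ whose minimal period is $n$. It is \emph{unstably indifferent} if $\mu_n \colon \cC_n \to \Aan$ sends it to $\zeta_{0,1}$. Its \emph{multiplicity} is $\dim_{\kappa(x)} \left( \cO_{\cC_n,\xi} / \mathfrak{m}_{U,x} \cO_{\cC_n,\xi} \right)$.
\end{defn}

\begin{defn}
The Julia sets \emph{move analytically} on $U$ if there are a parameter $x_1 \in U$ for which $J_{x_1}$ contains a type I point, and homeomorphisms $\phi_\lambda \colon J_{x_1} \to J_\lambda$ for $\lambda \in U$, with the following properties: $\phi_{x_1}$ is the identity, $f_\lambda \circ \phi_\lambda = \phi_\lambda \circ f_{x_1}$, and $\lambda \mapsto \phi_\lambda(\xi)$ is analytic whenever $\xi \in J_{x_1}$ has type I.
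\end{defn}

Each half of condition (2) in Theorem \ref{thm:main} has a simple meaning for $\cR_n$.

\begin{lem} \label{lem:closed}
No $f_x$ has an unstably indifferent periodic point if and only if $\cR_n$ is closed in $\cC_n$ for every $n$.
\end{lem}

\begin{proof}
The Gauss point is totally invariant under each power map, so the first condition says that every $\mu_n$ omits $\zeta_{0,1}$. If $\mu_n$ omits this point, then $\cR_n$ is closed, because $\zeta_{0,1}$ is the only boundary point of $\{|T|>1\}$ in $\Aan$. Conversely, if $\cR_n$ is closed, then $\mu_n$ omits $\zeta_{0,1}$ on the open set $\cC_n \setminus \cR_n$ by (G3), and it does so on $\cR_n$ by definition.
\end{proof}

\begin{lem} \label{lem:simple}
Let $\xi \in \cR_n$.
\begin{enumerate}[$(a)$]
\item If $\xi$ has minimal period $n$ and lies on a section with values in $\cC_n$, then $\xi$ has multiplicity $1$.
\item If $\xi$ has multiplicity $1$, then $\pi_2 \colon \cC_n \to U$ is a local isomorphism at $\xi$.
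\end{enumerate}
\end{lem}

\begin{proof}
Let $x = \pi_2(\xi)$, and choose a coordinate $z$ that is finite at $\xi$. We have
\[
\partial_z \Phi_n(\xi) = G_n(\xi) (\mu_n(\xi)-1) \neq 0.
\]
Suppose that $\xi$ lies on the graph of a root $g \in \cO_{U,x}$ of the polynomial $\Phi_n \in \cO_{U,x}[z]$. Then $\Phi_n = (z-g)\Psi$ with $\Psi(\xi) \neq 0$. Near $\xi$, the space $\cC_n$ is thus the graph of $g$, and $\pi_2$ is a local isomorphism. This proves (a). In (b), the hypothesis forces $\kappa(\xi) = \kappa(x)$. So $z(\xi)$ is a simple root of $\Phi_n$ in $\kappa(x)$, and (G2) lifts it to the required $g$.
\end{proof}

\section{Main Results}
\subsection{The Non-archimedean $\lambda$-Lemma} \label{ssec:lambda}
\lamlemma*

\begin{proof}
We may assume that $E$ is infinite, since otherwise $\overline{E} = E$. The maps $\lambda \mapsto \phi_\lambda(\xi)$ for $\xi \in E$ form an infinite set $\cE$ of pairwise disjoint sections. Let $X$ be the closure of $\cE$ in the compact Hausdorff space $\prod_{t \in U} L_t$. Evaluation at $t$ is a continuous surjection
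\[
e_t \colon X \longrightarrow \overline{\phi_t(E)}, \qquad \sigma \longmapsto \sigma(t).
\]
We will show that every $e_t$ is injective, and hence a homeomorphism. Then $e_\lambda \circ e_{x_0}^{-1}$ is the extension required in (a), and it is unique because $E$ is dense in $\overline{E}$. We write $\delta_t(\sigma,\tau) := \delta(\sigma(t),\tau(t))$.

\textbf{Step 1: The Poisson formula for limits.} Let $\sigma,\tau \in X$ and $x,y \in U$, and take $\Omega$, $B$, and $w_b$ from Proposition \ref{prop:poisson}. At each $b \in B$, the members of $\cE$ have distinct values. As $B$ is finite and $\cE$ is infinite, some $s_\infty \in \cE$ satisfies
\[
s_\infty(b) \notin \{\sigma(b), \tau(b)\} \quad \text{for all } b \in B.
\]
Change coordinates so that $s_\infty$ and two other members of $\cE$ become $\infty$, $0$, and $1$. This does not affect the assertions to be proved. The members of $\cE \setminus \{\infty\}$ are now analytic functions on $U$. The difference of any two of them has no zeros or is identically zero, so it satisfies \eqref{eq:poisson}.

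The points $\sigma(b)$ and $\tau(b)$ are different from $\infty$. So, for large $M$, the open set
\[
N := \{ \rho \in X \mid |z|_{\rho(b)} < M \text{ for all } b \in B \}
\]
contains $\sigma$ and $\tau$. The set $\cE \cap N$ is dense in $N$. For $s \in \cE \cap N$, formula \eqref{eq:poisson} applied to $s - 0$ gives $|s| \leq M$ on $\Omega$. By density, $|z|_{\rho(t)} \leq M$ for all $\rho \in N$ and $t \in \Omega$. Both sides of the identity
\begin{equation} \label{eq:key}
\delta_t(\rho,\rho') = \prod_{b \in B} \delta_b(\rho,\rho')^{w_b(t)} \qquad (\rho,\rho' \in N,\ t \in \Omega)
\end{equation}
are therefore defined, and by (H1) they are continuous in $\rho$ and in $\rho'$ separately. For $\rho,\rho' \in \cE \cap N$, the identity is \eqref{eq:poisson} with $u = \rho-\rho'$. Passing to the limit first in $\rho$ and then in $\rho'$ proves it in general.

\textbf{Step 2: Injectivity.} Suppose that $\sigma(x) = \tau(x)$, let $y \in U$ be arbitrary, and apply Step 1. The numbers $\delta_x(\sigma,\sigma)$, $\delta_x(\sigma,\tau)$, and $\delta_x(\tau,\tau)$ are equal.

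If they are zero, then one factor $\delta_b(\sigma,\tau)$ in \eqref{eq:key} vanishes, and so $\delta_y(\sigma,\tau) = 0$. If they are positive, compare their three product expansions \eqref{eq:key}. By (H3), each $\delta_b(\sigma,\tau)$ is at least as large as $\delta_b(\sigma,\sigma)$ and $\delta_b(\tau,\tau)$. The products are equal and nonzero, and the exponents are positive, so
\[
\delta_b(\sigma,\sigma) = \delta_b(\sigma,\tau) = \delta_b(\tau,\tau) \quad \text{for all } b \in B.
\]
By \eqref{eq:key}, the same equalities hold at $y$. In either case, (H3) gives $\sigma(y) = \tau(y)$. Hence $\sigma = \tau$, which proves (a).

\textbf{Step 3: Type I points.} Suppose that $\sigma(x)$ has type I for some $x$, and apply Step 1 with $\tau = \sigma$ and any $y \in U$. By (H2) and \eqref{eq:key}, some $\delta_b(\sigma,\sigma)$ vanishes, so $\delta_y(\sigma,\sigma) = 0$. Thus $\sigma$ has type I at every point of $U$, and in particular at every point of $B$. Let $(s_j)$ be a net in $\cE \cap N$ converging to $\sigma$. Then \eqref{eq:key} and (H1) give
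\[
\sup_{t \in \Omega} |s_j(t) - \sigma(t)| \leq \max_{b \in B} \delta_b(s_j,\sigma) \longrightarrow \max_{b \in B} \delta_b(\sigma,\sigma) = 0.
\]
By (G1), $\sigma$ is analytic on the neighborhood $\Omega$ of $y$. Since $y$ was arbitrary, this proves (b).
\end{proof}

\begin{rmk}
The proof also controls the points that are not of type I. The hyperbolic metric, computed over $C_t$, is invariant under M\"obius transformations and is given by
\[
d_{\mathbb{H}}(\xi,\eta) = 2\log\delta(\xi,\eta) - \log\delta(\xi,\xi) - \log\delta(\eta,\eta).
\]
For such points $\xi,\eta \in \overline{E}$ and for $t \in \Omega$, identity \eqref{eq:key} becomes
\[
d_{\mathbb{H}}(\phi_t(\xi),\phi_t(\eta)) = \sum_{b \in B} w_b(t)\, d_{\mathbb{H}}(\phi_b(\xi),\phi_b(\eta)).
\]
Hence $\phi_\lambda$ is bi-Lipschitz for $d_{\mathbb{H}}$, with a constant that depends only on $U$, $x_0$, and $\lambda$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:main}} \label{ssec:main}
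\mainthm*

\begin{proof}
(1) $\Rightarrow$ (2): Let $\phi_\lambda \colon J_{x_1} \to J_\lambda$ be an analytic motion of the Julia sets, and let $E$ be the set of type I points of $J_{x_1}$. By (J2), $E$ is dense in $J_{x_1}$. So $\phi_\lambda$ is the extension of $\phi_\lambda|_E$ described in Theorem \ref{thm:lambda}. By part (b) of that theorem, every type I point of every $J_x$ lies on one of the disjoint sections $s_\xi \colon \lambda \mapsto \phi_\lambda(\xi)$ with $\xi \in E$.

By (J3), this applies to every point $\eta \in \cR_n$. The section $s_\xi$ through $\eta$ takes its values in $\cC_n$, because the $\phi_\lambda$ are conjugacies. Taking $n$ to be the minimal period of $\eta$, we see from Lemma \ref{lem:simple}(a) that $\eta$ has multiplicity $1$.

For any $n$, the values of this section also lie in the Julia sets, and hence in $\cR_n$ by (J3). So $\cR_n$ is the union of the images of at most $d^n+1$ sections, and is therefore closed. By Lemma \ref{lem:closed}, there are no unstably indifferent periodic points.

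(2) $\Rightarrow$ (1): The map $\pi_2 \colon \cR_n \to U$ is proper by Lemma \ref{lem:closed} and is a local isomorphism by Lemma \ref{lem:simple}(b). It is thus a finite covering map. By (G1) the covering is trivial, and its sheets are the images of sections. Since $U$ is connected, every section with values in $\cR_n$ is one of these.

Let $\cE$ be the set of all these sections, for all $n$. Any two of them take values in a common $\cR_n$, so they are equal or disjoint. Also, $f \circ s \in \cE$ whenever $s \in \cE$. Let $R_\lambda \subseteq \mathbb{P}^1(\cH(\lambda))$ be the set of their values at $\lambda$, which is the set of all type I repelling periodic points of $f_\lambda$. The rule $s(x_0) \mapsto s(\lambda)$ defines bijections $R_{x_0} \to R_\lambda$ that commute with the dynamics. Theorem \ref{thm:lambda} extends them to homeomorphisms
\[
\phi_\lambda \colon J_{x_0} = \overline{R_{x_0}} \longrightarrow \overline{R_\lambda} \subseteq J_\lambda
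\]
under which type I points move analytically. By continuity, $f_\lambda \circ \phi_\lambda = \phi_\lambda \circ f_{x_0}$.

It remains to show that $\overline{R_\lambda} = J_\lambda$. Choose $a$ for the map $f_{x_0}$ as in Lemma \ref{lem:unramified}. Since $J_{x_0} \subseteq L_{x_0}$ and $\pr$ is injective over $L_{x_0}$, we may regard $a$ and its $d^n$ preimages under $f_{x_0}^n$ as points of $J_{x_0}$, the preimages being distinct. The map $\phi_\lambda$ carries them to $d^n$ distinct preimages of $\phi_\lambda(a)$ under $f_\lambda^n$. As $f_\lambda^n$ has degree $d^n$, there are no others. The closed set $\overline{R_\lambda}$ thus contains the whole backward orbit of $\phi_\lambda(a)$, and it equals $J_\lambda$ by (J2).
\end{proof}

\begin{thebibliography}{McM94}

\bibitem[BR10]{BR10} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Mathematical Surveys and Monographs, vol. 159, Amer. Math. Soc., 2010.

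\bibitem[Ben19]{Ben19} R. L. Benedetto, \emph{Dynamics in one non-archimedean variable}, Graduate Studies in Mathematics, vol. 198, Amer. Math. Soc., 2019.

\bibitem[BL21]{BL21} R. L. Benedetto and J. Lee, \emph{$J$-stability in non-archimedean dynamics}, arXiv:2102.05841 (2021).

\bibitem[Ber90]{Ber90} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Mathematical Surveys and Monographs, vol. 33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93} V. G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{78} (1993), 5--161.

\bibitem[FKT12]{FKT12} C. Favre, J. Kiwi, and E. Trucco, \emph{A non-archimedean Montel's theorem}, Compos. Math. \textbf{148} (2012), 966--990.

\bibitem[Lyu83]{Lyu83} M. Yu. Lyubich, \emph{Some typical properties of the dynamics of rational maps}, Russian Math. Surveys \textbf{38} (1983), no. 5, 154--155.

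\bibitem[MSS83]{MSS83} R. Ma\~{n}\'{e}, P. Sad, and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem[McM94]{McM94} C. T. McMullen, \emph{Complex dynamics and renormalization}, Annals of Mathematics Studies, vol. 135, Princeton Univ. Press, 1994.

\bibitem[Roy26]{Roy26} A. Roy, \emph{Continuity of the Julia sets in non-archimedean and hybrid settings}, arXiv:2610.11545 (2026).

\bibitem[Sil17]{Sil17} T. Silverman, \emph{A non-archimedean $\lambda$-lemma}, arXiv:1712.01372 (2017).

\end{thebibliography}

\end{document}
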